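# Nonparametric modeling of spatiotemporal chaos from noisy measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

Additive models of lattice dynamics can be fitted by backfitting, but measurement noise enters the predictors and biases the fit. For Gaussian noise and functions of finite smoothness, the known corrections converge only logarithmically. This article shows that chaos removes that barrier. For an expanding lattice in $d$ space dimensions, one noisy record of $n$ points determines the model, the noise-free distribution of its variables and the noise level with error $\exp(-c(\log n)^{1/(d+1)})$. The functions need only be Lipschitz, the noise need not be small, and the initial condition is arbitrary. The exponent $1/(d+1)$ is optimal, both for estimating the distribution and for telling two models apart. For a lattice of fixed size and known noise level, the error is $n^{-c}$.

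## 1 Introduction

The equations of motion of an extended system must often be read off from measurements. Abel [1] proposed to do this with additive models, fitted by backfitting or by the alternating conditional expectation algorithm (ACE) [2,3]. That work leaves the errors-in-variables problem open. The predictors are measured values of the field, so they are as noisy as the response. The resulting bias persists however long the record is, and the residual mixes measurement noise with terms missing from the model.

The established remedy is deconvolution, which is very slow for Gaussian noise. The optimal rate is $(\log n)^{-\beta/2}$ for a regression function with $\beta$ derivatives [4], and $(\log n)^{-1/2}$ for a distribution in the Wasserstein distance [5]. Deconvolution has been combined with backfitting [6], applied to dynamical systems [7] and extended to unknown noise [8,9]. For Gaussian noise and finite smoothness, the available guarantees remain logarithmic, also in recent work [10].

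A second line of work uses the dynamics. Lalley and Nobel [11,12] showed that small bounded noise can be removed from an orbit of an expansive map. They also showed that Gaussian noise cannot be removed from hyperbolic systems, and asked whether estimation remains possible in that case. Maximum likelihood is known to be consistent for certain families of such systems [13], but that result gives no rate.

Here the two lines are joined. A whole space-time window of about $\log n$ points is deconvolved at once. The error of this deconvolution under *Gaussian* noise turns out to be controlled by the error of state reconstruction under small *bounded* noise. For expanding lattices this gives the rate

$$\eta_n=\exp\big(-c(\log n)^{1/(d+1)}\big),$$

which is faster than every power of $1/\log n$. To my knowledge, this rate, its optimality and the polynomial rate for lattices of fixed size are new.

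Sec. 2 gives the algorithm and its error bounds. Sec. 3 treats the lower bound, lattices of fixed size and generalizations. Sec. 4 applies the results to two spatiotemporal models, and Sec. 5 discusses their limits.

## 2 Additive models and backfitting with errors in variables

Let $d\ge1$ and $D=d+1$. Space-time is $\mathbb Z^D$, with unit vectors $\mathbf e_0$ for time and $\mathbf e_1,\dots,\mathbf e_d$ for space. The field $x_v$ takes values on the circle $\mathbb T=\mathbb R/\mathbb Z$, and $\|a\|$ is the distance from $a$ to the nearest integer. Real data are considered in Sec. 4.

Fix distinct spatial offsets $j_1=0,j_2,\dots,j_M$ with entries in $\{-1,0,1\}$. The *stencil* at $v$ consists of the response $U_0=x_{v+\mathbf e_0}$ and the predictors $U_i=x_{v+j_i}$. The model is

$$U_0=F(U)+\epsilon_v,\qquad F(U)=\sum_{i=1}^M f_i(U_i).\tag{1}$$

The class $\mathcal F$ consists of all such $F$ whose functions $f_i:\mathbb T\to\mathbb T$ have Lipschitz constant at most $H$. The field and the model errors $\epsilon_v$ are arbitrary and are regarded as fixed. No stationarity or mixing is assumed. One measures

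$$Y_v=x_v+\sigma\xi_v\pmod 1,$$

with independent standard normal $\xi_v$ and $\sigma\le\bar\sigma$. The bounds $H$ and $\bar\sigma$ are given.

Put $B_k=\{-k,\dots,k\}^D$, and let $B$ be the largest such cube with $|B|\le\log n$. The data cover $\Lambda+B$, where $\Lambda$ is a box of $n$ points. Let $\mu$ and $\mu_Y$ be the empirical distributions of the clean and noisy windows $x_{v+B}$ and $Y_{v+B}$, $v\in\Lambda$. The stencil at the center of a window $x$ is written $x^\circ$. The corresponding marginal of a distribution $\nu$ is $\nu^\circ$. Thus $\mu^\circ$ is the scatterplot that one would have without measurement noise.

Let $W$ be the quadratic Wasserstein distance for the Euclidean metric $|\cdot|$ on $\mathbb T^{M+1}$. Define

$$\rho_\nu(F)^2=\int\|U_0-F(U)\|^2d\nu^\circ,\qquad \|F-F'\|_\mu^2=\int\|F(U)-F'(U)\|^2d\mu^\circ .$$

Minkowski's inequality under an optimal coupling gives, with $L=(1+MH^2)^{1/2}$,

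$$|\rho_\nu(F)-\rho_\mu(F)|\le L\,W(\nu^\circ,\mu^\circ)\qquad(F\in\mathcal F).\tag{2}$$

Write $\chi(a)=e^{2\pi\mathrm ia}$ and $\nu[m]=\int\chi(m\cdot x)\,d\nu$. A pair $(\nu,s)$, consisting of a probability distribution on $\mathbb T^B$ and a noise level, is *admissible* if

$$\sum_{m\in\mathbb Z^B}e^{-\pi|m|^2}\Big|\mu_Y[m]-e^{-2\pi^2s^2|m|^2}\nu[m]\Big|^2\le n^{-2/5}.\tag{3}$$

This is a kernel minimum-distance criterion, of the kind used in fixed dimension in [10]. The algorithm is:

1. Collect the $n$ noisy windows.
2. Choose an admissible pair $(\hat\nu,\hat\sigma)$ with $\hat\sigma\in[0,\bar\sigma]$ as large as possible. If $\sigma$ is known, fix $\hat\sigma=\sigma$ instead.
3. Let $\hat F$ be a global minimizer of $\rho_{\hat\nu}$ over $\mathcal F$.

Step 3 is the least squares problem behind backfitting, with $\hat\nu^\circ$ in place of the noisy scatterplot. Both extrema are attained by compactness. If no pair is admissible, the output is arbitrary. Identifying a variance by removing as much Gaussian noise as possible is a known idea, cf. [14].

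Below, $C$ and $c$ are positive constants that may change from line to line. They depend only on fixed parameters, never on $n$ or on the field, and $n$ is assumed large in terms of these parameters. The method is analyzed first for an arbitrary field and then for a chaotic one.

### 1) Arbitrary field, known noise level

Define

$$\Delta(k,r)^2=\inf_P\int\sup_{\|u\|_\infty\le r}|x^\circ-P(x+u)|^2\,d\mu(x),$$

where $P$ ranges over Borel functions of the coordinates in $B_k$. This is the error with which the stencil could be reconstructed if the noise were bounded by $r$.

**Theorem 1.** *With probability at least $1-n^{-1/2}$, the pair $(\mu,\sigma)$ is admissible. On this event, every admissible pair $(\nu,\sigma)$ satisfies $W(\nu^\circ,\mu^\circ)\le C(\log n)^{-1/2}$. It also satisfies*

$$W(\nu^\circ,\mu^\circ)\le \pi\,\Delta(k,r)+C\exp\big(-cr\sqrt{\log n}\big)\tag{4}$$

*for all $k\ge1$ and $0<r\le1/2$ with $|B_k|\le cr^2\log n$.*

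The first bound is the classical rate of [5]. The improvement is (4), and the algorithm achieves it without knowing $k$, $r$ or $P$.

The proof takes three lemmas. The *degree* of a trigonometric polynomial means the largest Euclidean length of its frequencies. Put $b=\pi+4\pi^2\bar\sigma^2$ and $R_n=(\log n/(5b))^{1/2}$.

**Lemma 1.** *The pair $(\mu,\sigma)$ is admissible with probability at least $1-n^{-1/2}$. If $(\mu,\sigma)$ and $(\nu,\sigma)$ are admissible, every trigonometric polynomial $Q$ of degree at most $R_n$ obeys*

$$\Big|\int Q\,d\nu-\int Q\,d\mu\Big|\le2n^{-1/10}\sup|Q|.$$

*Proof.* The coefficient $\mu_Y[m]$ has mean $e^{-2\pi^2\sigma^2|m|^2}\mu[m]$. Each window overlaps at most $2^D\log n$ windows, so its variance is at most $2^D(\log n)/n$. Since $\sum_{l\in\mathbb Z}e^{-\pi l^2}<e^{0.09}$, the weights in (3) sum to at most $n^{0.09}$. By Markov's inequality, (3) fails for $(\mu,\sigma)$ with probability at most $2^Dn^{-0.51}\log n\le n^{-1/2}$.

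If both pairs are admissible, the triangle inequality gives

$$\sum_m e^{-b|m|^2}|\nu[m]-\mu[m]|^2\le4n^{-2/5}.$$

By Cauchy–Schwarz and Parseval, the difference of the integrals is at most $2n^{-1/5}e^{bR_n^2/2}\|Q\|_2=2n^{-1/10}\|Q\|_2$. ∎

The next lemma exchanges the Gaussian noise for a noise of one's choice. When $P$ is the identity, it is the usual smoothing step of Wasserstein deconvolution [5]. The gain comes from allowing a nonlinear $P$.

**Lemma 2.** *Let $(\mu,\sigma)$ and $(\nu,\sigma)$ be admissible, and let $A\subset B$ contain the stencil. Let $K$ be a probability density on $\mathbb T^A$ that is a trigonometric polynomial of degree at most $R_n-1$. For a Borel map $P:\mathbb T^A\to\mathbb T^{M+1}$ put*

$$\delta^2=\iint|x^\circ-P(x+u)|^2K(u)\,du\,d\mu(x).$$

*Then $W(\nu^\circ,\mu^\circ)\le\pi\delta+Cn^{-1/20}$.*

*Proof.* Let $\mu^P$ and $\nu^P$ be the distributions of $P(x+u)$, where $u$ has density $K$ and $x$ is drawn independently from $\mu$ or $\nu$. Consider

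$$Q(x)=\frac14\int K(w-x)\sum_{i=0}^M\sin^2\pi\big(x^\circ_i-P_i(w)\big)\,dw .$$

However irregular $P$ is, $Q$ is a trigonometric polynomial of degree at most $R_n$, and $0\le Q\le(M+1)/4$. From $2\|a\|\le|\sin\pi a|\le\pi\|a\|$ and Lemma 1,

$$W(\mu^\circ,\mu^P)^2\le\int Q\,d\mu\le\frac{\pi^2\delta^2}4,\qquad W(\nu^\circ,\nu^P)^2\le\int Q\,d\nu\le\frac{\pi^2\delta^2}4+Cn^{-1/10}.$$

For every Borel set $S$, Lemma 1 also applies to $x\mapsto\int_{P^{-1}S}K(w-x)\,dw$, which takes values in $[0,1]$. Hence $\mu^P$ and $\nu^P$ differ by at most $2n^{-1/10}$ in total variation, and $W(\mu^P,\nu^P)^2\le Cn^{-1/10}$. The triangle inequality completes the proof. ∎

It remains to find a $K$ that imitates bounded noise in all coordinates at once. Its degree must grow only like the square root of the number of coordinates. The construction uses the finite propagation speed of waves, a device from [15].

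**Lemma 3.** *For $V\ge1$, $\ell\ge1$ and $0<r\le1/2$, there is a probability density $K$ on $\mathbb T^V$ that is a trigonometric polynomial of degree at most $2(\sqrt V+5\ell)/r$ and has mass at most $e^{-2\ell}$ outside the cube $\|u\|_\infty\le r$.*

*Proof.* Let $\psi_0(u)=\prod_l\sqrt{2/r}\,\cos(\pi u_l/r)$ on $\|u\|_\infty\le r/2$, and zero elsewhere. Then $\|\psi_0\|_2=1$ and $\sum_m|m|^2|\psi_0[m]|^2=V/(4r^2)$. So the frequencies $|m|\le\sqrt V/r$ carry at least $3/4$ of the squared norm.

Put $R=(\sqrt V+2\ell)/r$ and $h=\sqrt\ell/r$. With $\xi$ standard normal, define

$$\gamma(s)=\Pr(|s+h\xi|\le R)=\int_{\mathbb R}\frac{\sin2\pi Rt}{\pi t}\,e^{-2\pi^2h^2t^2}\cos(2\pi ts)\,dt .$$

Then $\gamma(s)\ge0.95$ for $0\le s\le\sqrt V/r$, and $\gamma(s)\le e^{-4\ell}$ for $s\ge R+3\ell/r$. Let $\psi_1$ have Fourier coefficients $\gamma(|m|)\psi_0[m]$.

The multiplier $\cos(2\pi t|m|)$ solves the wave equation with unit speed and zero initial velocity. It does not increase the $L^2$ norm, and it enlarges supports by at most $|t|$. Only $|t|>r/2$ therefore contributes to $\psi_1$ outside the cube $\|u\|_\infty\le r$. The $L^2$ norm of $\psi_1$ there is at most

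$$\int_{|t|>r/2}\frac{e^{-2\pi^2h^2t^2}}{\pi|t|}\,dt\le\frac{2e^{-\pi^2\ell/2}}{\pi^3\ell}\le e^{-4\ell}.$$

Let $\psi$ be the truncation of $\psi_1$ to $|m|\le R+3\ell/r$. It is real, $\|\psi-\psi_1\|_2\le e^{-4\ell}$, and $\|\psi\|_2^2\ge0.95^2\cdot3/4>1/2$. The density $K=\psi^2/\|\psi\|_2^2$ has the stated degree. Its mass outside the cube is at most $8e^{-8\ell}\le e^{-2\ell}$. ∎

*Proof of Theorem 1.* For the first bound, apply Lemma 2 with $A$ the stencil and $P$ the identity. Take for $K$ a product of Jackson kernels of degree about $cR_n$. These have second moment $O(R_n^{-2})$, so $\delta\le C/R_n$.

For (4), take $A=B_k$, $V=|B_k|$ and $\ell=rR_n/30$. If $c$ is small, the hypothesis gives $1\le\sqrt V\le\ell$. The kernel of Lemma 3 then has degree at most $2R_n/5\le R_n-1$. Splitting the integral over $u$ at the boundary of the cube gives $\inf_P\delta\le\Delta(k,r)+Ce^{-\ell}$. Now apply Lemma 2. ∎

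### 2) Expanding lattice, unknown noise level

Let $L_i$ be the Lipschitz constant of $f_i$. The model is called *expanding* if, for some $\lambda>0$, $0<\theta<1$ and $0<r_0\le1/4$,

$$\|f_1(a)-f_1(a')\|\ge\lambda\|a-a'\|\ \text{ for }\|a-a'\|\le2r_0,\qquad 1+\sum_{i\ge2}L_i\le\theta\lambda.\tag{5}$$

In words, the local stretching dominates the coupling. The size of the model error is measured by $\bar\epsilon^{\,2}=n^{-1}\sum_{v\in\Lambda+B}\|\epsilon_v\|^2$.

**Theorem 2.** *Let the field obey (1) with an expanding $F\in\mathcal F$. Whether or not $\sigma$ is known, with probability at least $1-n^{-1/2}$,*

$$\|\hat F-F\|_\mu+W(\hat\nu^\circ,\mu^\circ)+|\hat\sigma^2-\sigma^2|^{1/2}\le C(\bar\epsilon+\eta_n).$$

*In particular, the error is at most $C\exp(-c(\log n)^{1/(d+1)})$ on every exact orbit.*

*Proof.* First $\Delta(k,r_0)$ is bounded. Suppose the windows at $v,v'\in\Lambda$ differ by at most $2r_0$ throughout $B_k$, and put $z_w=\|x_{v+w}-x_{v'+w}\|$. For $w\in B_{k-1}$, Eqs. (1) and (5) give

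$$\lambda z_w\le z_{w+\mathbf e_0}+\sum_{i\ge2}L_iz_{w+j_i}+\|\epsilon_{v+w}\|+\|\epsilon_{v'+w}\|.$$

Starting from a stencil point, this inequality can be applied $k-1$ times without leaving $B_k$. Each application multiplies the total weight of the $z$-terms by at most $\theta$. The two stencils therefore differ by at most $C\theta^k+\tilde\epsilon_v+\tilde\epsilon_{v'}$, where

$$\tilde\epsilon_v=\sum_{w\in B_{k-1}}a_w\|\epsilon_{v+w}\|,\qquad a_w\ge0,\qquad\sum_wa_w\le\frac{M+1}{\lambda(1-\theta)}.$$

The weights $a_w$ do not depend on $v$ or $v'$.

Given $y\in\mathbb T^{B_k}$, consider the clean windows within $r_0$ of $y$ in every coordinate. Let $P(y)$ be the stencil of the one with the smallest $\tilde\epsilon_{v'}$. Ties are broken in a fixed order, and $P(y)=0$ if there is no candidate. If $y$ is within $r_0$ of the window at $v$, that window is itself a candidate, so $P$ errs by at most $C\theta^k+2\tilde\epsilon_v$. Minkowski's inequality gives

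$$\Delta(k,r_0)\le C(\theta^k+\bar\epsilon).$$

Take the largest $k$ allowed in (4), which is at least $c(\log n)^{1/D}$. Since $D\ge2$, the last term of (4) is at most $C\eta_n$. On the event of Theorem 1, every admissible $(\nu,\sigma)$ thus satisfies

$$W(\nu^\circ,\mu^\circ)\le C(\bar\epsilon+\eta_n).\tag{6}$$

Next comes the noise level. On the same event, $\tau^2=\hat\sigma^2-\sigma^2\ge0$. Let $\nu$ be $\hat\nu$ convolved with independent $N(0,\tau^2)$ noise in each coordinate. Then $(\nu,\sigma)$ is admissible, so (6) applies to it. Since $\rho_\mu(F)\le\bar\epsilon$, Eq. (2) gives $\rho_\nu(F)\le C(\bar\epsilon+\eta_n)$.

Under $\nu$, the residual $U_0-F(U)$ has the form $Z+\tau\xi$. Here $\tau\xi$ is the noise added to $U_0$, and it is independent of $Z$. Hence

$$\rho_\nu(F)^2\ge\frac{E\sin^2\pi(Z+\tau\xi)}{\pi^2}\ge\frac{1-e^{-2\pi^2\tau^2}}{2\pi^2}\ge c\tau^2,$$

where the last step uses $\tau\le\bar\sigma$. This bounds $\tau$. As $W(\hat\nu^\circ,\nu^\circ)\le\sqrt{M+1}\,\tau$, the bound on $W(\hat\nu^\circ,\mu^\circ)$ follows from (6).

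Finally, the minimality of $\hat F$ and (2) give

$$\rho_\mu(\hat F)\le\min_{F'\in\mathcal F}\rho_\mu(F')+2L\,W(\hat\nu^\circ,\mu^\circ),\tag{7}$$

and $\|\hat F-F\|_\mu\le\rho_\mu(\hat F)+\rho_\mu(F)$. ∎

## 3 Further topics

### 3.1 The exponent cannot be improved

Resolving the scale $e^{-k}$ took a window of volume $k^D$, and hence $\exp(Ck^D)$ data. The next theorem shows that this cost is unavoidable, even for smooth functions and a known noise level.

**Theorem 3.** *Fix $\sigma>0$ and an integer $\beta\ge1$. Let the offsets include $\mathbf e_1,\dots,\mathbf e_d$, and let all sides of $\Lambda$ be at least $\log n$. There are two expanding models $F_\pm$, a random exact orbit of each, and a number $\delta_n\ge\exp(-C(\log n)^{1/(d+1)})$ such that:*

*(i) the two distributions of the data differ by at most $C/n$ in total variation;*

*(ii) along either orbit, $\|F_+-F_-\|_\mu\ge\delta_n$ with probability tending to one.*

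*The constants in (5), and the bounds on the first $\beta$ derivatives of the models, depend only on $d$. Moreover, for every estimator of $\mu^\circ$ there is an exact orbit on which its $W$-error is at least $c\delta_n$ with probability at least $1/3$.*

The orbits are superpositions of a summable homoclinic solution of a linear lattice, as in [16]. That Gaussian noise hides a single homoclinic excursion is the obstruction found in [11,12]. Here $p^D$ excursions together hide one fine detail of the model.

*Proof.* **Construction.** Let $\omega$ be a fair bit, and let $w=\Pr(\omega=1\mid\omega+\sigma\xi)$. Put $\alpha=E[4w(1-w)]\in(0,1]$ and

$$q=8(D+2),\quad p=\big\lceil(16\alpha^{-1}\log n)^{1/D}\big\rceil,\quad S=(D+1)p,\quad\kappa=q^{-(\beta+1)S}.$$

Let $g_0:\mathbb T\to[0,1]$ be smooth, equal to one on $[3/8,5/8]$ and zero outside $[1/4,3/4]$. For an integer $1\le N\le q^S$ chosen below, set $g(a)=\kappa g_0(a)\cos2\pi Na$. For large $n$, the function $g$ and its first $\beta$ derivatives are bounded by one. The models $F_\pm$ are

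$$x_{v+\mathbf e_0}=qx_v-\sum_{l=1}^dx_{v+\mathbf e_l}\mp g(x_{v+\mathbf e_1})\pmod1 .$$

They satisfy (5) with $\lambda=q$, $r_0=1/(4q)$ and $\theta=1/8$.

Place a regular grid of at least $n/(6p)^D$ disjoint cubes $z+\{0,\dots,3p-1\}^D$ in $\Lambda$. In each cube, call $z+\mathbf e_1$ the *marker*. Put

$$A=\{p+1,\dots,2p\}\times\{0,\dots,p-1\}^d .$$

Let $\omega_v=q/2$ at the markers. Let $\omega_v$ be independent fair bits on the sets $z+\mathbf e_1+A$, and zero elsewhere. Define a real field by

$$qx_v=\sum_{l=0}^dx_{v+\mathbf e_l}+y_v,\qquad y_v=\omega_v\pm g(x_{v+\mathbf e_1}).$$

The recursion starts with $x_v=0$ where the coordinate sum of $v$ is large, and it proceeds downward in that sum. Modulo one, $x$ is an exact orbit of $F_\pm$.

By induction, $|x_v-1/2|\le1/8$ at markers and $|x_v|\le1/8$ elsewhere. Consequently $y_z=\pm\kappa\cos(2\pi Nx_{z+\mathbf e_1})$ at the corners $z$, and $y_v=\omega_v$ at all other points. Solving the recursion gives

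$$x_v=\sum_{h\in\mathbb N_0^D}G(h)\,y_{v+h},\qquad G(h)=\frac{|h|_1!}{h_0!\cdots h_d!}\,q^{-|h|_1-1},\qquad\sum_hG(h)=\frac1{q-D}<1.\tag{8}$$

**Choice of $N$.** For $h\in A$ one has

$$q^SG(h)\in\mathbb Z,\qquad G(h)\le8^{-p},\qquad\frac{G(h+\mathbf e_0)}{G(h)}=\frac{|h|_1+1}{q(h_0+1)}\le\frac18.$$

Fix $1\le j\le p^D$ and a *column* of $A$, that is, its $p$ points with given spatial coordinates. Expand the Riesz product

$$\prod_{h\in\text{column}}\big(1-\alpha\sin^2\pi jNG(h)\big)=\prod_{h\in\text{column}}\Big(1-\frac\alpha2+\frac\alpha2\cos2\pi jNG(h)\Big).$$

Apart from the term $(1-\alpha/2)^p$, each term is a multiple of $\chi(Nt)$, where $t$ is $j$ times a nonempty signed sum of the $G(h)$. The three properties above give $t\in q^{-S}\mathbb Z$ and $0<|t|<1$. These terms therefore average to zero over $N=1,\dots,q^S$.

The sum of the products over all columns and all $j$ thus has average $p^{D+d}(1-\alpha/2)^p\le e^{-\alpha p/4}$. Choose $N$ for which the sum is at most its average. Multiplying over the $p^d$ columns yields

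$$\prod_{h\in A}\big(1-\alpha\sin^2\pi jNG(h)\big)\le e^{-\alpha p^D/4}\le n^{-4}\qquad(1\le j\le p^D).\tag{9}$$

**Proof of (i).** Let $Z_v=y_v+\sigma\xi'_v$ on the union of the cubes, with independent standard normal $\xi'_v$. By (8), the clean data are $\mathcal Gy$, where the matrix $\mathcal G$ has norm at most one. Add to $\mathcal GZ$ an independent centered Gaussian vector with covariance $\sigma^2(I-\mathcal G\mathcal G^{\mathsf T})$, and reduce modulo one. This reproduces the data under either sign, so it suffices to compare the two distributions of $Z$.

Order the cubes by decreasing coordinate sum of $z$. By (8),

$$x_{z+\mathbf e_1}=a_z+X,\qquad X=\sum_{h\in A}G(h)\,\omega_{z+\mathbf e_1+h},$$

where $a_z$ is determined by the earlier cubes. Condition on all bits and noises of those cubes. In the present cube, let $Z'$ collect the observations of the bits. Given $Z'$, the bits are independent. Since $|1-w+w\chi(t)|^2=1-4w(1-w)\sin^2\pi t$, the mean of $|E[\chi(jNX)\mid Z']|^2$ is the product in (9). Hence

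$$E\big|E[\chi(jNX)\mid Z']\big|\le n^{-2}\qquad(1\le|j|\le p^D).\tag{10}$$

Let $\varphi$ be the $N(0,\sigma^2)$ density, and expand

$$\varphi(\zeta-\kappa\cos2\pi t)=\sum_jb_j(\zeta)\chi(jt).$$

The function $b_0$ is a probability density. For complex $u$, one has $\int|\varphi(\zeta-u)|\,d\zeta=\exp((\operatorname{Im}u)^2/2\sigma^2)$. Shifting the integral that defines $b_j$ to $|\operatorname{Im}t|=1/(2\pi)$ therefore gives $\|b_j\|_1\le2e^{-|j|}$ for large $n$.

The conditional density of $Z_z$ given $Z'$ is

$$\sum_j(\pm1)^j\,b_j(\zeta)\,\chi(jNa_z)\,E[\chi(jNX)\mid Z'].$$

By (10), its mean $L^1$ distance from $b_0$ is at most $Cn^{-2}+Ce^{-p^D}\le Cn^{-2}$. The remaining observations in the cube are independent and have fixed distributions.

Given the earlier cubes, the observations of each cube are thus within $Cn^{-2}$ in total variation of one fixed distribution. That distribution depends neither on the sign nor on $a_z$. Coupling the at most $n$ cubes one after another proves (i).

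**Proof of (ii).** One has

$$\|F_+-F_-\|_\mu^2=\frac{4\kappa^2}n\sum_z\cos^2(2\pi Nx_{z+\mathbf e_1}).$$

By (10) with $j=2$, each term has conditional mean at least $1/2-n^{-2}$ given the earlier cubes. Chebyshev's inequality for martingale differences shows that the terms average at least $1/4$, with probability tending to one. So (ii) holds with $\delta_n=\kappa(6p)^{-D/2}\ge e^{-Cp}$.

For the last claim, take an estimate $\tilde\nu$ and decide for $F_+$ when $\rho_{\tilde\nu}(F_+)<\delta_n/2$. The true value $\rho_\mu(F_+)$ is zero under the plus sign and $\|F_+-F_-\|_\mu$ under the minus sign. By (2), the decision is correct whenever the event in (ii) holds and the $W$-error is below $\delta_n/(2L)$. By (i), every decision has average error probability $1/2-o(1)$. For some orbit, the $W$-error is therefore at least $\delta_n/(2L)$ with probability at least $1/3$. ∎

### 3.2 Lattices of fixed size

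Theorem 3 relies on room to spread in space. Without that room, a polynomial rate is possible.

Consider a periodic lattice with a fixed number $J$ of sites. A single circle map is the case $J=M=1$. In this subsection $x_t\in\mathbb T^J$ is the whole state, $\|\cdot\|$ is the maximum distance, and $T$ and $\hat T$ are the global maps defined by $F$ and $\hat F$. A window consists of all sites at $\lfloor(\log n)/J\rfloor$ consecutive times, and $n$ consecutive windows are observed. Lemma 1 holds with the same proof.

**Theorem 4.** *Let the field be an exact orbit of an expanding $F\in\mathcal F$, and let $\sigma$ be known. Choose any $\hat F\in\mathcal F$ such that $x_1=\hat Tx_0$ holds $\nu$-almost surely for some admissible $(\nu,\sigma)$. With probability at least $1-n^{-1/2}$, such a choice exists and*

$$\Big(\int\|\hat Tx_0-Tx_0\|^2d\mu\Big)^{1/2}\le Cn^{-c}.$$

*The constants may depend on $J$.*

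*Proof.* On the event of Lemma 1, $(F,\mu)$ is a possible choice.

Applying (5) at a site of largest difference gives $\|x-y\|\le\theta\|Tx-Ty\|$ whenever $\|x-y\|\le2r_0$. Distinct preimages of a point are thus more than $2r_0$ apart, and their number is bounded. By invariance of domain and compactness, $T$ is a covering map. Lifting a shortest path shows that any point $y$ has a preimage within $\theta\|Tx-y\|$ of any given $x$.

Fix an orbit piece $y_0,\dots,y_k$. Put $\Sigma(u)=\sum_i\sin^2\pi u_i$ and

$$\phi_t(x)=\prod_{i=1}^J\cos^{2a}\pi(x-y_t)_i\ \prod_{y'}\frac{\Sigma(x-y')}{\Sigma(y_t-y')},$$

where $y'$ runs over the preimages of $y_{t+1}$ other than $y_t$. The first product is at most $\exp(-a\pi^2\|x-y_t\|^2)$. The second is at most $1+C_1\|x-y_t\|$, and also at most $C_1\|x-y'\|$ for each $y'$. Here $C_1$ depends neither on $a$ nor on the orbit. Fix the integer $a$ so large that $\phi_t\le\theta^{-1/2}$ everywhere and $C_1e^{-4a\pi^2r_0^2}\le1$.

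For any orbit piece $x$ of $T$, put $z_t=\|x_t-y_t\|$. Then

$$\phi_t(x_t)\,z_t\le\theta^{1/2}z_{t+1}.\tag{11}$$

This is clear if $z_t\le\theta z_{t+1}$. Otherwise $z_t>2r_0$, and the preimage of $y_{t+1}$ within $\theta z_{t+1}$ of $x_t$ differs from $y_t$. In that case $\phi_t(x_t)\le\theta z_{t+1}$, which again gives (11).

Put $\Phi(x)=\prod_{t<k}\phi_t(x_t)$ and $\Gamma(x)=\Sigma(x_0-y_0)+\Sigma(x_1-y_1)$. Iterating (11) gives $\Phi z_0\le\theta^{k/2}$. Since $z_1\le Cz_0$, it follows that $\Phi^2\Gamma\le C\theta^k$ on all orbit pieces.

The $\phi_t$ are uniformly Lipschitz, with $\phi_t(y_t)=1$. Fix an integer $1/h\ge2$ such that $\phi_t^2\ge\theta^{1/4}$ within $h$ of $y_t$. Then fix an integer $N$ with $\theta^{N/4}\le h^{2J}$. Partition the range of $(x_0,\dots,x_{k-1})$ into $h^{-Jk}$ cubes of side $h$. Cubes of $\mu$-mass below $h^{2Jk}$ have total mass at most $h^{Jk}$. If $y$ lies in any other cube,

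$$\int\Phi^{2N}d\mu\ge\theta^{Nk/2},\qquad\int\Phi^{2N}\Gamma^Nd\mu\le C\theta^{Nk}.$$

Both integrands are trigonometric polynomials of degree at most $C\sqrt k$, bounded by $C^k$. Take $k=\lfloor c\log n\rfloor$ with $c$ small. By Lemma 1, replacing $\mu$ by $\nu$ changes each integral by at most $\theta^{Nk}/2$.

Comparing the two integrals shows that some $x$ in the support of $\nu$ has $\Gamma(x)\le C\theta^{k/2}$. For this $x$,

$$\|\hat Ty_0-Ty_0\|\le\|\hat Ty_0-\hat Tx_0\|+\|x_1-y_1\|\le C\theta^{k/4}.$$

The mean squared error is therefore at most $C\theta^{k/2}+h^{Jk}\le Cn^{-c}$. ∎

### 3.3 Single functions, ACE and generalizations

A small error in $F$ need not determine the single $f_i$, because the predictors may be slaved to each other. To exclude this, assume that their distribution under $\mu$ is within Wasserstein distance $\eta'$ of a distribution with density at least $p_0>0$ on a product of arcs $I_1\times\dots\times I_M$. Then there are constants $c_i$ with

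$$\Big(\int_{I_i}\|\hat f_i(a)-f_i(a)-c_i\|^2da\Big)^{1/2}\le C\big(\|\hat F-F\|_\mu+\eta'\big),$$

where $C$ now depends also on $p_0$ and the arcs. Indeed, $\hat F-F$ is Lipschitz, so its root mean square under the uniform distribution on the product obeys this bound. Subtract its values at two points that differ only in independent $i$-th coordinates $a$ and $a'$. This bounds $(\hat f_i-f_i)(a)-(\hat f_i-f_i)(a')$ in mean square, and fixing a suitable $a'$ gives the claim.

The argument for (2) applies to every Lipschitz function of the stencil. In particular, for real Lipschitz transformations, the ACE error $(E[f_0(U_0)-\sum_if_i(U_i)]^2)^{1/2}$ under $\hat\nu^\circ$ is within $CW(\hat\nu^\circ,\mu^\circ)$ of its noise-free value.

In Theorem 2, additivity and (5) serve only to bound $\Delta$. Suppose instead that any two clean windows within $2r_0$ on $B_k$ have stencils within $C\theta^k$. Then $\Delta(k,r_0)\le C\theta^k$ directly. The rate $\eta_n$ thus holds for exact orbits of any such exponentially expansive dynamics, with $\mathcal F$ replaced by any compact class of uniformly Lipschitz maps containing the true one.

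## 4 Application to spatiotemporal systems

A standard example of space-time chaos is a chain of coupled expanding maps [17]. In additive form it reads

$$x_{t+1,i}=f(x_{t,i})+g(x_{t,i-1})+g(x_{t,i+1})\pmod1 .$$

For Lipschitz $f$ and $g$, condition (5) holds as soon as $\inf f'>1+2\sup|g'|$. Theorem 2 gives the error $\exp(-c\sqrt{\log n})$ for every initial condition. Accuracy $\delta$ is reached with $\exp(C\log^2(1/\delta))$ data points. A rate $(\log n)^{-\beta/2}$ would require $\exp(C\delta^{-2/\beta})$ points. On a ring of fixed length with known $\sigma$, Theorem 4 reduces the number to $\delta^{-C}$.

The vortex ripple model of [1] has real variables. Bounded real data can be scaled into $[0,1/2]$, where circle distance and ordinary distance agree, and $\hat\nu$ can be restricted to that range. Eqs. (2) and (7) then hold for ordinary least squares.

If the measurement errors are independent and Gaussian with known $\sigma$, Theorem 1 shows that the minimal residual under $\hat\nu$ estimates the minimal *noise-free* residual within $C(\log n)^{-1/2}$. This separates missing dynamical terms from measurement noise. Ripples relax to a steady state and do not satisfy (5), so the faster rate is not claimed for them.

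## 5 Discussion and conclusion

The additive modeling of [1] has been extended to noisy predictors, with error bounds for a single record. For expanding lattices, the logarithmic rates of Gaussian deconvolution are replaced by $\exp(-c(\log n)^{1/(d+1)})$, and by a power of $n$ at fixed lattice size. The reason is that chaos magnifies fine details of the state into coarse features of the surrounding window, and the statistics of those features survive the noise.

Several limits remain:

- The lower bound is a worst case over orbits. It concerns the stencil distribution and the discrimination of models, and its constant in the exponent does not match that of the upper bound.
- The fast rates apply down to the level $\bar\epsilon$ of the model error.
- Maps with folds, such as the logistic map, violate (5). For them, Theorem 1 reduces the problem to bounding $\Delta(k,r)$.
- For each noise level, step 2 is a convex problem over distributions in about $\log n$ dimensions. No efficient implementation or numerical test is given here, and the constants have not been optimized.
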